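# Multilinear extrapolation on Banach function spaces without iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cao's theorem on multilinear Rubio de Francia extrapolation to Banach function spaces. The required weights come from a Calderón–Zygmund selection of cubes and one application of the Hahn–Banach theorem. No Rubio de Francia algorithm or fixed point is needed. The proof covers all exponents, including the endpoints, and gives the full quantitative estimate.

## 1. Introduction

### Definitions

A *weight* is a measurable function on $\mathbb R^d$ that is positive and finite almost everywhere. Inequalities between functions are meant almost everywhere, and cubes have sides parallel to the axes. For $0<t<\infty$ put
$$\langle f\rangle_{t,Q}=\Big(\frac1{|Q|}\int_Q|f|^t\Big)^{1/t},\qquad \langle f\rangle_{\infty,Q}=\operatorname*{ess\,sup}_Q|f|,\qquad \langle f\rangle_Q=\langle f\rangle_{1,Q}.$$
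For exponents we use the conventions $1/\infty=0$ and $1/0=\infty$.

As in [2], a *Banach function space* is a normed space $X$ of measurable functions on $\mathbb R^d$ with three properties.

- If $|f|\le|g|$ and $g\in X$, then $f\in X$ and $\|f\|_X\le\|g\|_X$.
- If $0\le f_k\uparrow f$, then $\|f_k\|_X\uparrow\|f\|_X$, where $\|f\|_X=\infty$ for $f\notin X$. This is the Fatou property.
- Every set of positive measure contains a set $E$ of positive measure with $\mathbf 1_E\in X$.

The associate space $X'$, the power $X^{1/m}$ and the product $X_1\cdots X_m$ are defined by
$$\|g\|_{X'}=\sup_{\|f\|_X\le1}\int|fg|,\qquad \|f\|_{X^{1/m}}=\big\||f|^m\big\|_X^{1/m},$$
$$\|f\|_{X_1\cdots X_m}=\inf\Big\{\prod_{j=1}^m\|f_j\|_{X_j}:\ |f|\le\prod_{j=1}^m|f_j|,\ f_j\in X_j\Big\}.$$

Fix $m\ge1$, $\vec r\in[1,\infty)^m$, $s\in(1,\infty]$ and $\vec p\in[1,\infty]^m$ such that
$$r_j\le p_j\quad(1\le j\le m)\qquad\text{and}\qquad p\le s,\quad\text{where }\ \frac1p=\sum_{j=1}^m\frac1{p_j}.$$
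For weights $w_1,\dots,w_m$ write $w=w_1\cdots w_m$. The class $A_{\vec p,(\vec r,s)}$ consists of the tuples $\vec w$ for which
$$[\vec w]=\sup_Q\ \langle w\rangle_{(1/p-1/s)^{-1},Q}\prod_{j=1}^m\langle w_j^{-1}\rangle_{(1/r_j-1/p_j)^{-1},Q}$$
is finite. Hölder's inequality gives $[\vec w]\ge1$. The relevant maximal operator is
$$\mathcal M(u_1,\dots,u_{m+1})(x)=\sup_{Q\ni x}\ \langle u_{m+1}\rangle_{(ms)',Q}\prod_{j=1}^m\langle u_j\rangle_{mr_j,Q}.$$

### The theorem

**Theorem 1.** *Let $X_1,\dots,X_m$ be Banach function spaces. Put $X=X_1\cdots X_m$ and $Y=X^{1/m}$, and assume that*
$$N:=\|\mathcal M\|_{X_1^{1/m}\times\dots\times X_m^{1/m}\times Y'\to L^1}<\infty .$$
*Let $\Phi:[1,\infty)\to[1,\infty)$ be nondecreasing. Let $f,f_1,\dots,f_m$ be nonnegative measurable functions with $f_j\in X_j$ and*
$$\|fw\|_{L^p}\le\Phi([\vec w])\prod_{j=1}^m\|f_jw_j\|_{L^{p_j}}\qquad\text{for all }\vec w\in A_{\vec p,(\vec r,s)}. \tag{1}$$
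*Then, for every $\varepsilon>0$,*
$$\|f\|_X\le(1+\varepsilon)\,\Phi(C_0N^m)\prod_{j=1}^m\|f_j\|_{X_j},$$
*where $C_0$ depends only on $d$, $m$ and $\varepsilon$.*

Cao's main theorem [2, Theorem 1.1] is this statement for each tuple in a family $\mathcal F$, with $2^{2m+1}$ in place of $1+\varepsilon$ and with $C_0=C_0(d,m,\vec p,\vec r,s)$. It follows by taking $\varepsilon=1$.

### Previous results

Extrapolation is due to Rubio de Francia [16]. Linear extrapolation to Banach function spaces is developed in [3, 5, 15]. The multilinear weight classes originate in [7, 10]. Extrapolation for these classes between Lebesgue spaces was proved by Li, Martell and Ombrosi [10]. Versions allowing infinite exponents are due to Nieraeth [14] and to Li, Martell, Martikainen, Ombrosi and Vuorinen [9].

Nieraeth conjectured the extension to Banach function spaces [15, Conjecture 6.5], and Cao [2] proved it. To my knowledge, his is the only earlier proof.

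### What is new

The contribution of this paper is the proof; the better constants are a by-product.

The problem is to construct majorants $H_1,\dots,H_{m+1}$ of given functions that satisfy a Muckenhoupt condition involving their own product $H$. Cao resolves this circularity by a multilinear Rubio de Francia algorithm [2, §§3.1–3.3], which has four stages.

1. For each finite family of cubes, he builds $m+1$ nonlinear sparse operators and estimates each in a different associate space.
2. He identifies these associate spaces as products, using a cancellation theorem of Schep. He then factors each output into $m$ functions and recombines the $m(m+1)$ factors into a successor tuple.
3. He shows that the successor relation is convex and weakly closed, iterates it, and extracts a fixed point from Cesàro means.
4. He passes from finite families to all cubes by a second compactness argument.

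We instead replace $H$ in the Muckenhoupt condition by a free function $W\ge H$. This relaxed problem has an explicit solution, and it remains to make $W/H$ bounded. By the Hahn–Banach theorem, it suffices to bound the mean of $W/H$ against one probability density $g$ at a time. For that, we factor $g$ and add its factors to the $H_j$.

As a result, stages 2 and 4 disappear. Stage 1 becomes a single $L^1$ estimate in which the spaces $X_j$ play no part. Stage 3 is replaced by one separation of convex sets.

Several ingredients are borrowed. The rescaling by $1/m$ comes from [15, 2]. The form of the final weights and the use of logarithmic coordinates with weak compactness come from [2], and the function $V$ in Lemma 2 is adapted from the sparse operators there. The selection of cubes is the usual one for multilinear maximal functions; see [7]. Rutsky [17] used the logarithmic convexity of sets of Muckenhoupt weights in fixed point arguments. Obtaining weights by separation or minimax goes back to Maurey [13] and Rubio de Francia [16]; see [4] for a multilinear instance. No result of [2] and no extrapolation theorem is used below.

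## 2. Classical facts and notation

Besides basic functional analysis, we use four classical facts. All four are also used in [2].

**(F1)** The spaces $X_j^{1/m}$ and their Calderón product $Y=X_1^{1/m}\cdots X_m^{1/m}$ are Banach function spaces [1, 12]; see also [6, §2].

**(F2)** (Lorentz–Luxemburg; see [11, Theorem 3.6].) For every measurable $F\ge0$,
$$\|F\|_Y=\sup\Big\{\int Fu:\ u\ge0,\ \|u\|_{Y'}\le1\Big\}.$$

**(F3)** (Lozanovskii [12]; see also [6, §1].) For every $g\in L^1$ and $\delta>0$, one can write $g=yz$ with $\|y\|_Y\|z\|_{Y'}\le(1+\delta)\|g\|_{L^1}$.

**(F4)** (See [8, §3].) There are $3^d$ dyadic grids such that every cube $Q$ lies in a cube $P$ of one of these grids with $|P|\le3^d|Q|$.

To make the notation symmetric, put $n=m+1$ and
$$(Y_j,\rho_j,q_j)=(X_j^{1/m},\,mr_j,\,mp_j)\quad(j\le m),\qquad (Y_n,\rho_n,q_n)=(Y',\,(ms)',\,(mp)').$$
From now on, unmarked sums and products over $j$ run from $1$ to $n$. Each $\rho_j$ is finite, and $\rho_j\le q_j$. Define $t_j\in[1,\infty]$ by $1/t_j=1/\rho_j-1/q_j$. Then
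$$\sum_j\frac1{q_j}=1,\qquad \beta:=\sum_j\frac1{t_j}=\frac1m\Big(\sum_{j=1}^m\frac1{r_j}-\frac1s\Big)\in[0,1].$$

By the definitions of $Y$, $Y'$ and $N$,
$$\int\prod_j|u_j|\le\prod_j\|u_j\|_{Y_j},\qquad \|\mathcal M\vec u\|_{L^1}\le N\prod_j\|u_j\|_{Y_j}. \tag{2}$$
A *density* is a function $g\ge0$ with $\int g=1$. By (F3) and the definition of the product norm, every density $g$ satisfies
$$g\le2\prod_jg_j\qquad\text{for some }g_j\ge0\text{ with }\|g_j\|_{Y_j}\le1. \tag{3}$$

For weights $H_1,\dots,H_n$ and $W$, define the relaxed Muckenhoupt constant
$$[\vec H,W]=\sup_Q\prod_j\big\langle H_jW^{-1/q_j}\big\rangle_{t_j,Q}.$$
Since $\sum_j1/q_j=1$, for weights $W,\widetilde W$ and a constant $c>0$ we have
$$W\le c\,\widetilde W\quad\Longrightarrow\quad[\vec H,\widetilde W]\le c\,[\vec H,W]. \tag{4}$$

## 3. The relaxed problem

**Lemma 2.** *Let $H_1,\dots,H_n$ be weights with $\mathcal M\vec H\in L^1$. Then there is a weight $U$ such that*
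$$\int U=1\qquad\text{and}\qquad[\vec H,U]\le C_1\|\mathcal M\vec H\|_{L^1},\qquad\text{where }C_1=4n\cdot18^d .$$

*Proof.* Put $\sigma_j=H_j^{\rho_j}$ and $\sigma_j(Q)=\int_Q\sigma_j$. For a cube $Q$ let
$$\lambda_Q=\prod_j\langle\sigma_j\rangle_Q^{1/\rho_j},\qquad\mu_Q=\prod_j\langle\sigma_j\rangle_Q^{1/t_j}.$$
All these averages are positive. They are finite because $\lambda_Q\le\mathcal M\vec H$ on $Q$.

If $R_0\subset R_1\subset\cdots$ are successive dyadic ancestors, then
$$\mu_{R_i}\prod_j\sigma_j(R_0)^{1/q_j}\le\mu_{R_i}\prod_j\sigma_j(R_i)^{1/q_j}=\lambda_{R_i}|R_i|\le2\int_{R_i\setminus R_{i-1}}\mathcal M\vec H\longrightarrow0 .$$
Thus $\mu_{R_i}\to0$. In particular $\beta>0$, since otherwise every $\mu_Q$ would equal $1$.

Put $\tau_Q=\mu_Q^{1/\beta}$. Then $|Q|\tau_Q=\prod_j\sigma_j(Q)^{1/(\beta t_j)}$, and these exponents sum to $1$. Hölder's inequality gives
$$\sum_i|Q_i|\tau_{Q_i}\le|Q|\tau_Q\qquad\text{for pairwise disjoint cubes }Q_i\subset Q. \tag{5}$$

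*Selection of cubes.* Fix one of the grids in (F4), and let $\kappa=2^{d+1}$. For $k\in\mathbb Z$, let $\mathcal S_k$ be the set of maximal cubes $R$ of the grid with $\tau_R>\kappa^k$, and let $\Omega_k$ be their union. Since $\tau$ tends to zero along ancestors, every grid cube with $\tau>\kappa^k$ lies in a member of $\mathcal S_k$.

Let $R\in\mathcal S_k$. Applying (5) to $R$ and its parent gives $\tau_R\le2^d\kappa^k$. Every cube of $\mathcal S_{k+1}$ that meets $R$ is contained in $R$, so (5) also gives
$$|R\cap\Omega_{k+1}|\le\kappa^{-k-1}|R|\tau_R\le|R|/2.$$
Hence $\lambda_R|R|\le2\int_{R\setminus\Omega_{k+1}}\mathcal M\vec H$. The sets $R\setminus\Omega_{k+1}$, for $k\in\mathbb Z$ and $R\in\mathcal S_k$, are pairwise disjoint. Therefore the collection $\mathcal S$ of cubes selected at all levels in all $3^d$ grids satisfies
$$\sum_{R\in\mathcal S}\lambda_R|R|\le2\cdot3^d\,\|\mathcal M\vec H\|_{L^1}. \tag{6}$$

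Given any cube $Q$, take $P\supset Q$ as in (F4), and choose $k$ with $\kappa^k<\tau_P\le\kappa^{k+1}$. In the grid of $P$, some $R\in\mathcal S_k$ contains $P$. By (5), $\tau_Q\le3^d\tau_P\le3^d\kappa\,\tau_R$. As $\beta\le1$, this shows that
$$\text{every cube }Q\text{ lies in some }R\in\mathcal S\text{ with }\mu_Q\le2\cdot6^d\mu_R. \tag{7}$$

*The weight.* Define
$$V=\sum_{R\in\mathcal S}\lambda_R\mathbf 1_R\sum_j\frac{\sigma_j}{\langle\sigma_j\rangle_R}.$$
By (7), $V>0$. By (6),
$$\int V=n\sum_{R\in\mathcal S}\lambda_R|R|\le2n\cdot3^d\,\|\mathcal M\vec H\|_{L^1}.$$

Let $Q\subset R$ be as in (7). On $R$ we have $\sigma_j/V\le\langle\sigma_j\rangle_R/\lambda_R$ for each $j$. Since $H_jV^{-1/q_j}=\sigma_j^{1/t_j}(\sigma_j/V)^{1/q_j}$, it follows that
$$\prod_j\big\langle H_jV^{-1/q_j}\big\rangle_{t_j,Q}\le\mu_Q\prod_j\Big(\frac{\langle\sigma_j\rangle_R}{\lambda_R}\Big)^{1/q_j}=\frac{\mu_Q}{\mu_R}\le2\cdot6^d .$$
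This computation is also valid when some $t_j$ or $q_j$ is infinite. So $[\vec H,V]\le2\cdot6^d$, and by (4) the weight $U=V/\int V$ has the required properties. ∎

## 4. Construction of the weights

**Proposition 3.** *Let $A>1$, and let $u_j\ge0$ satisfy $\|u_j\|_{Y_j}\le1$ for $1\le j\le n$. Then there are weights $v_1,\dots,v_n$ such that*
$$\prod_jv_j=1,\qquad\sup_Q\prod_j\langle v_j^{-1}\rangle_{t_j,Q}\le C_2N,\qquad\|u_jv_j\|_{L^{q_j}}\le A^{1/q_j}\quad(1\le j\le n),$$
*where $C_2$ depends only on $d$, $n$ and $A$.*

*Proof.* Choose $\eta=\eta(n,A)>0$ with $(1+2\eta)^n+\eta\le A$, and put
$$K=C_1AN/\eta,\qquad B=2A\eta^{-n}.$$
Applying (3) to a strictly positive density gives weights $e_j$ with $\|e_j\|_{Y_j}\le1$. Then $h_j=u_j+\eta e_j$ is a weight, and $\|h_j\|_{Y_j}\le1+\eta$.

For a tuple of weights $\vec H$, write $H=\prod_jH_j$. Call a pair $(\vec H,W)$ *admissible* if
$$H_j\ge h_j\ \ (1\le j\le n),\qquad W\ge H,\qquad\int W\le A,\qquad[\vec H,W]\le K.$$

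**It suffices to find an admissible pair with $W\le BH$.** Indeed, given such a pair, put $v_j=H^{1/q_j}/H_j$. Then $\prod_jv_j=1$. By (4),
$$\sup_Q\prod_j\langle v_j^{-1}\rangle_{t_j,Q}=[\vec H,H]\le BK=C_2N,\qquad\text{where }C_2=2C_1A^2\eta^{-n-1}.$$
Finally, $u_jv_j\le H^{1/q_j}$ and $\int H\le A$, so $\|u_jv_j\|_{L^{q_j}}\le A^{1/q_j}$.

**Step 1. For every density $g$, some admissible pair satisfies $\int(W/H)\,g\le B$.**

Take $g_j$ as in (3), and put $H_j=h_j+\eta g_j$. Then $\|H_j\|_{Y_j}\le1+2\eta$, so (2) gives
$$\int H\le A-\eta,\qquad\|\mathcal M\vec H\|_{L^1}\le AN.$$
Let $U$ be the weight from Lemma 2, and put $W=H+\eta U$. Then $\int W\le A$, and (4) gives $[\vec H,W]\le\eta^{-1}[\vec H,U]\le K$. So the pair is admissible. Since $g\le2\prod_jg_j\le2\eta^{-n}H$,
$$\int\frac WH\,g\le2\eta^{-n}\int W\le B.$$

**Step 2. In logarithmic coordinates, the admissible pairs form a weakly compact convex set.**

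Let $d\nu=h_1\cdots h_n\,dx$. This measure is finite by (2), and it has the same null sets as Lebesgue measure. Describe an admissible pair by the nonnegative functions
$$a_j=\log(H_j/h_j),\qquad b=\log(W/H),$$
and let $\mathcal C$ be the set of all resulting tuples $(a_1,\dots,a_n,b)$. It is nonempty by Step 1. We check that it is bounded, convex and closed in the real Hilbert space $L^2(\nu)^{n+1}$.

- *Bounded.* Since $x^2\le e^x$ for $x\ge0$,
$$\int(a_1^2+\dots+a_n^2+b^2)\,d\nu\le\int e^{a_1+\dots+a_n+b}\,d\nu=\int W\,dx\le A.$$
- *Convex.* A convex combination of coordinates corresponds to a weighted geometric mean of pairs. The bounds on $\int W$ and $[\vec H,W]$ are preserved by Hölder's inequality
$$\|F^\theta G^{1-\theta}\|_{L^t}\le\|F\|_{L^t}^\theta\|G\|_{L^t}^{1-\theta}\qquad(0<\theta<1,\ 1\le t\le\infty).$$
- *Closed.* A convergent sequence in $\mathcal C$ has a subsequence that converges almost everywhere. The limiting coordinates are nonnegative and finite, so they define weights $H_j\ge h_j$ and $W\ge H$. The bounds on $\int W$ and, cube by cube, on $[\vec H,W]$ pass to the limit by Fatou's lemma $\|\lim F_k\|_{L^t}\le\liminf\|F_k\|_{L^t}$, which also holds for $t=\infty$.

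Thus $\mathcal C$ is weakly compact. Its projection $\mathcal E\subset L^2(\nu)$ onto the coordinate $b$ is therefore nonempty, convex and weakly compact.

**Step 3. Separation.**

We must show that $\mathcal E$ meets the closed convex set
$$\mathcal G=\{b\in L^2(\nu):\ b\le\log B\}.$$
Suppose it does not. Since $\mathcal E$ is weakly compact and $\mathcal G$ is weakly closed, the Hahn–Banach theorem gives $\varphi\in L^2(\nu)$ with
$$\sup_{b\in\mathcal G}\int b\varphi\,d\nu<\inf_{b\in\mathcal E}\int b\varphi\,d\nu. \tag{8}$$
Testing the left side with $b=\log B-k\mathbf 1_{\{\varphi<0\}}$ and letting $k\to\infty$ shows that $\varphi\ge0$. Also $\varphi\ne0$, because the inequality is strict. We may therefore normalize $\int\varphi\,d\nu=1$. Then the left side of (8) equals $\log B$, and $g=\varphi h_1\cdots h_n$ is a density.

By Step 1, some $b\in\mathcal E$ satisfies $\int e^bg\,dx\le B$. Jensen's inequality gives
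$$\int b\varphi\,d\nu=\int bg\,dx\le\log\int e^bg\,dx\le\log B,$$
which contradicts (8). Hence some admissible pair satisfies $W\le BH$. ∎

## 5. Proof of Theorem 1

Choose numbers $c_j>\|f_j\|_{X_j}$ and put $u_j=(f_j/c_j)^{1/m}$ for $j\le m$. Let $u_n\ge0$ satisfy $\|u_n\|_{Y'}\le1$. Apply Proposition 3 with $A=(1+\varepsilon)^{1/m}$, and set $w_j=v_j^m$ for $j\le m$. Then $w=v_n^{-m}$.

We have $m/t_j=1/r_j-1/p_j$ for $j\le m$, and $m/t_n=1/p-1/s$. Hence
$$[\vec w]=\Big(\sup_Q\prod_{j=1}^n\langle v_j^{-1}\rangle_{t_j,Q}\Big)^m\le C_0N^m,\qquad\text{where }C_0=C_2^m .$$
Moreover, $\|f_jw_j\|_{L^{p_j}}=c_j\|u_jv_j\|_{L^{q_j}}^m$ for $j\le m$. Hölder's inequality with exponents $mp$ and $q_n=(mp)'$, followed by the hypothesis (1), gives
$$\begin{aligned}
\Big(\int f^{1/m}u_n\Big)^m&\le\|fw\|_{L^p}\,\|u_nv_n\|_{L^{q_n}}^m\\
&\le\Phi(C_0N^m)\,c_1\cdots c_m\prod_{j=1}^n\|u_jv_j\|_{L^{q_j}}^m\\
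&\le(1+\varepsilon)\,\Phi(C_0N^m)\,c_1\cdots c_m .
\end{aligned}$$
By (F2), the supremum of the left side over all such $u_n$ is $\|f^{1/m}\|_Y^m=\|f\|_X$. Letting $c_j\downarrow\|f_j\|_{X_j}$ completes the proof. ∎
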